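\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fr}{\mathfrak f}
\newcommand{\un}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
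\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

\title[The wall-crossing formula for stable pairs]{A short proof of the wall-crossing formula for stable pairs on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the formula of Mozgovoy and Reineke for the motives of the moduli stacks of $\tau$-semistable pairs on a curve, for every rank and every real $\tau$. The proof counts in two ways the pairs that satisfy one of the two semistability conditions. It crosses no walls and uses neither the category of triples nor a Hall algebra. We also give short derivations of the Zagier-type formulas for these motives and for the non-abelian zeta functions of Weng.
\end{abstract}

\maketitle

\section{Introduction}
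The motivation for this paper is a formula of Mozgovoy and Reineke \cite{MR} that solves two problems at once. The first is to compute the motivic invariants of the moduli spaces of pairs on a smooth projective curve, that is, of vector bundles with a nonzero section \cite{Bradlow,Thaddeus}. Before \cite{MR}, explicit answers had been found by Thaddeus \cite{Thaddeus} in rank two and by Mu\~noz \cite{Munoz} in rank three.

The second problem is to compute the non-abelian zeta functions of Weng \cite{Weng}, which count semistable bundles with a nonzero section over a finite field. The expression for them obtained in \cite{MR} was later used by Weng and Zagier \cite{WZ} to identify them with the zeta functions of the groups $\mathrm{SL}_r$.

We now state the formula. Let $X$ be a curve of genus $g$, let $q$ be the Lefschetz motive, and let $Z_X(t)=\sum_{e\ge0}[S^eX]t^e$. For $\tau\in\bR$, the motives of the stacks $\cM_\tau(r,d)$ of $\tau$-semistable pairs of rank $r$ and degree $d$ form a series
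\[\fr_\tau=\sum_{r,d}\fr_\tau(r,d)x_1^rx_2^dx_3,\qquad
\fr_\tau(r,d)=(q-1)q^{(1-g)\binom r2}[\cM_\tau(r,d)],\]
in a completed quantum affine space. Put $\fr_\infty=x_1x_3Z_X(x_2)$. Let $\un_{\ge\tau}$ and $\un_{>\tau}$ be the series that count vector bundles whose Harder--Narasimhan slopes are all $\ge\tau$, resp.\ all $>\tau$. The following is the main theorem of \cite{MR} (see Theorem \ref{th:main} below).

\begin{theorem}[{\cite[Theorem 5.6]{MR}}]\label{th:intro}
Let $\tau$ be a real number. Then
\[\fr_\tau=\big(\un_{>\tau}^{-1}\circ\fr_\infty\circ\un_{\ge\tau}\big)\big|_{\mu\le\tau},\]
where $|_{\mu\le\tau}$ deletes the monomials $x_1^rx_2^dx_3$ with $d/r>\tau$.
\end{theorem}

The proof in \cite{MR}, reviewed in \cite[\S6.1]{Grandi}, is to our knowledge the only one available in arbitrary rank. It embeds pairs into an abelian category of triples and compares, at each wall, semistability on the wall with stability on its two sides. This gives two identities per wall in the Hall algebra of triples. The integration map on that algebra is not multiplicative in general, so one needs vanishing results for $\Ext^2$. These come from an exact sequence of Gothen and King \cite{GK} and Serre duality. Finally the truncated identities are composed over all walls between $\infty$ and $\tau$.

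We keep $\tau$ fixed and work only with sheaves. Semistability of a pair $(E,s)$ consists of a condition on the subbundles of $E$ and a condition on the quotients of $E$ that kill $s$. We drop the first condition and let $\fn_\tau$ count the pairs satisfying the second. Dividing $E$ by the line subbundle generated by $s$ gives
\[\fn_\tau=\fr_\infty\circ\un_{\ge\tau}.\]
Dividing $E$ by the part of its Harder--Narasimhan filtration with slopes $>\tau$ gives
\[\fn_\tau=\un_{>\tau}\circ\fr_\tau+(\text{terms of slope}>\tau).\]
The theorem follows by comparing the two. The only inputs are the Harder--Narasimhan filtration of a bundle and the Riemann--Roch count of extensions of two sheaves.

The proof is complete at the end of Section \ref{sec:inv}. The rest of the paper recovers the two explicit formulas that are deduced from Theorem \ref{th:intro} in \cite{MR}. They give the motives of the moduli spaces (Theorem \ref{th:explicit}, where $\tau$ need not be generic) and the zeta functions (Theorem \ref{th:zeta}). No result of \cite{MR} is used anywhere.

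The method has clear precedents. Filtering a framed object by the subobject that its framing generates goes back to Engel and Reineke \cite{ER}. Bridgeland \cite[\S4]{Bridgeland} combined this with a torsion pair in order to count sheaves with a section in two ways, in his proof of the DT/PT correspondence; see also Stoppa and Thomas \cite{ST}. Our argument follows the same pattern. The description of semistable pairs by the slope torsion pair is in \cite[\S4]{MR}, and was developed in terms of tilted hearts by Rota \cite{Rota} and Giacomini \cite{Giacomini}. Our two filtrations are close relatives of the canonical filtrations of \cite[\S4]{MR}, and Lemma \ref{lm:lift} is an elementary substitute for the $\Ext^2$-vanishing used there. In rank two, Wentworth and Wilkin \cite{WW} work at a fixed parameter by means of Morse theory. What we add is the choice of the stack counted by $\fn_\tau$, on which both filtrations can be counted directly, so that the induction over the walls disappears.

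\section{Preliminaries}
Throughout, $X$ is a connected smooth projective curve of genus $g$ over an algebraically closed field $\bk$ of characteristic zero, and $\tau$ is a real number. This section recalls standard facts and fixes the same normalizations as \cite{MR}.

\subsection{Motives}\label{sec:motives}
A stack $\cS$ of finite type over $\bk$ with affine stabilizers has a motive $[\cS]$ in $R=K_0(\mathrm{St}_\bk)[q^{\pm\frac12}]$. Motives are additive for finite stratifications. If a morphism induces an equivalence on the groupoids of $\bk$-points, then its source and target have the same motive (cf.\ \cite[\S4.1]{Bridgeland}).

All proofs apply equally to a geometrically connected curve over $\bF_q$. In that case $[\cS]$ stands for $\sum 1/|\Aut\xi|$, summed over the isomorphism classes of objects $\xi\in\cS(\bF_q)$.

\subsection{Chern characters and extensions}
The class of a coherent sheaf $E$ is $\ch E=(\rk E,\deg E)$. For $\alpha=(r,d)$ and $\beta=(r',d')$ put
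\[\chi(\alpha,\beta)=rd'-r'd+(1-g)rr',\qquad \chi(\alpha)=\chi((1,0),\alpha)=d+(1-g)r,\]
and put $\mu(\alpha)=d/r$ if $r>0$. For sheaves $A,B$ of classes $\alpha,\beta$, the extensions $0\to A\to E\to B\to0$ form a groupoid. Its isomorphism classes are the elements of $\Ext^1(B,A)$, and each object has automorphism group $\Hom(B,A)$. By Riemann--Roch its motive is $q^{-\chi(\beta,\alpha)}$. We use the standard version of this for families.

\begin{lemma}[{\cite[Corollary 3.2 and the proof of Lemma 3.3]{GHS}}]\label{lm:ext}
Let $A,B$ be flat families of coherent sheaves on $X$ of classes $\alpha,\beta$, parametrized by a stack $\cS$ as above. Then the stack over $\cS$ of extensions $0\to A\to E\to B\to0$ has motive $q^{-\chi(\beta,\alpha)}[\cS]$.
\end{lemma}

\subsection{Stacks of bundles}
For an interval $I\subset\bR$, let $\cB_I$ be the category of vector bundles, including $0$, whose Harder--Narasimhan slopes lie in $I$. Let $\cB_I(\alpha)$ be the stack of such bundles of class $\alpha$. We write $\cB_{\ge\tau}$ for $\cB_{[\tau,\infty)}$, and so on. We need the following basic properties of Harder--Narasimhan filtrations \cite{HN,HL}.
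\begin{itemize}
\item[(H1)] A bundle $E$ is in $\cB_{\le\tau}$ if and only if its nonzero subbundles have slope $\le\tau$. It is in $\cB_{\ge\tau}$ if and only if its nonzero quotient bundles have slope $\ge\tau$, or equivalently $\Hom(E,G)=0$ for all $G\in\cB_{<\tau}$.
\item[(H2)] A bundle $E$ has a unique subbundle $E_{>\tau}\in\cB_{>\tau}$ with quotient in $\cB_{\le\tau}$. The same holds for $\cB_{\ge\tau}$ and $\cB_{<\tau}$.
\item[(H3)] Upper and lower bounds on the Harder--Narasimhan slopes are open conditions in flat families of coherent sheaves, where torsion has slope $+\infty$. If $I$ is bounded above or below, then $\cB_I(\alpha)$ is of finite type.
\end{itemize}

\subsection{The quantum affine space}
For $a=(\alpha,v)$ and $b=(\beta,w)$ in $\bZ^2\times\bZ$, put
\[\psi(a,b)=\chi(\alpha,\beta)-v\chi(\beta),\qquad \langle a,b\rangle=\psi(a,b)-\psi(b,a).\]
Let $\bA$ consist of the series over $R$ in the monomials $x^{(r,d,v)}=x_1^rx_2^dx_3^v$, $(r,d,v)\in\bN\times\bZ\times\bN$, on whose support $d/(r+1)$ is bounded below. It is an associative algebra with product
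\[x^a\circ x^b=(-q^{\frac12})^{\langle a,b\rangle}x^{a+b},\]
and each coefficient of a product is a finite sum. For $a=(r,d,v)$ we rescale $x^a$ to $y^a=(-q^{\frac12})^{\psi(a,a)+d}x^a$. Then $y^{(r,d,1)}=q^{(1-g)\binom r2}x^{(r,d,1)}$. Since $\psi$ is bilinear, $y^a\circ y^b=q^{-\psi(b,a)}y^{a+b}$, that is,
\begin{equation}\label{eq:y}
y^{(\alpha,v)}\circ y^{(\beta,w)}=q^{-\chi(\beta,\alpha)+w\chi(\alpha)}\,y^{(\alpha+\beta,v+w)}.
\end{equation}

\section{Semistable pairs}
\subsection{The two conditions}
\begin{definition}
A \emph{pair} $(E,s)$ is a vector bundle $E$ together with a section $0\ne s\in H^0(X,E)$. It is \emph{$\tau$-semistable} if
\begin{itemize}
\item[(S)] $\mu(F)\le\tau$ for every subbundle $0\ne F\subseteq E$;
\item[(Q)] $\mu(E/F)\ge\tau$ for every subbundle $F\subsetneq E$ containing $s$.
\end{itemize}
\end{definition}

By (H1), condition (S) says that $E\in\cB_{\le\tau}$. Condition (Q) makes sense also for $s=0$, and then says that $E\in\cB_{\ge\tau}$.

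\begin{lemma}\label{lm:Q}
Let $s$ be any section of a bundle $E$. Let $L\subseteq E$ be the smallest subbundle containing $s$, and let $\bar s$ be the image of $s$ in $E/E_{>\tau}$. The following are equivalent:
\begin{enumerate}
\item $(E,s)$ satisfies \textup{(Q)};
\item $E/L\in\cB_{\ge\tau}$;
\item $(E/E_{>\tau},\bar s)$ satisfies \textup{(Q)}.
\end{enumerate}
\end{lemma}
\begin{proof}
A morphism from $E$ to a bundle kills $s$ if and only if it factors through $E/L$. So, by (H1), both (1) and (2) say that no nonzero morphism $E\to G$ with $G\in\cB_{<\tau}$ kills $s$. Every morphism from $E$ to such a $G$ factors through $E/E_{>\tau}$, again by (H1). Hence this property holds for $(E,s)$ if and only if it holds for $(E/E_{>\tau},\bar s)$.
\end{proof}

Isomorphisms of pairs will be required to preserve the section exactly. Thus the stack of pairs of class $(1,e)$ is the variety $S^eX$ of effective divisors of degree $e$. For $\alpha\in\bZ_{>0}\times\bZ$ we denote
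\begin{enumerate}
\item by $\cN_\tau(\alpha)$ the stack of pairs of class $\alpha$ satisfying (Q),
\item by $\cP_\tau(\alpha)\subseteq\cN_\tau(\alpha)$ the substack of $\tau$-semistable pairs.
\end{enumerate}
Both are open in the stack of all pairs, by (H3) applied to $E/s\cO_X$ and to $E$. For a pair satisfying (Q), the line bundle $L$ has degree $\ge0$ and $E/L\in\cB_{\ge\tau}$, so that
\begin{equation}\label{eq:bound}
E\in\cB_{\ge\min(0,\tau)}.
\end{equation}
Therefore both stacks are of finite type. The stack $\cM_\tau(\alpha)$ of \cite{MR}, in which isomorphisms may rescale $s$, is the quotient of $\cP_\tau(\alpha)$ by $\mathbb G_m$. Hence $[\cP_\tau(\alpha)]=(q-1)[\cM_\tau(\alpha)]$.

\subsection{Lifting a section}
\begin{lemma}\label{lm:lift}
Let $T$ be a family of bundles of class $\alpha$ and $(F,\sigma)$ a family of pairs of class $\beta$, both parametrized by $\cS$. Then the stack over $\cS$ of extensions $0\to T\to E\to F\to0$ together with a section $s$ of $E$ lifting $\sigma$ has motive $q^{-\chi(\beta,\alpha)+\chi(\alpha)}[\cS]$.
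\end{lemma}
\begin{proof}
The map $\sigma\colon\cO\to F$ is injective for each member of the family. So $C=F/\sigma\cO$ is a flat family of sheaves of class $\beta-(1,0)$. An extension with a lift $s$ gives an extension
\[0\to T\to E/s\cO\to C\to0.\]
Conversely, an extension $0\to T\to G\to C\to0$ pulls back to an extension $G\times_CF$ of $F$ by $T$, with the lift $(0,\sigma)$.

These constructions commute with base change and are mutually inverse. Indeed, the surjection $G\times_CF\to G$ has kernel $(0,\sigma)\cO$. In the other direction, the natural map $E\to(E/s\cO)\times_CF$ sends $s$ to $(0,\sigma)$, and it is an isomorphism because it is a morphism of extensions of $F$ by $T$. Now apply Lemma \ref{lm:ext} to $T$ and $C$.
\end{proof}

\section{Invariants}\label{sec:inv}
\subsection{Generating functions}
Define
\begin{gather*}
\fr_\tau=\sum_\alpha[\cP_\tau(\alpha)]\,y^{(\alpha,1)},\qquad
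\fn_\tau=\sum_\alpha[\cN_\tau(\alpha)]\,y^{(\alpha,1)},\\
\fr_\infty=\sum_{e\ge0}[S^eX]\,y^{(1,e,1)},\qquad
\un_I=1+\sum_\alpha[\cB_I(\alpha)]\,y^{(\alpha,0)},
\end{gather*}
where $\alpha$ runs over $\bZ_{>0}\times\bZ$. The first three series lie in $\bA$ by \eqref{eq:bound}, and so does $\un_I$ if $I$ is bounded below. The series $\fr_\tau$ and $\fr_\infty$ are those of the introduction. We let $\fr_{\tau_\pm}$ be the series whose coefficient in each class is that of $\fr_{\tau\pm\varepsilon}$ for sufficiently small $\varepsilon>0$.

\begin{remark}
By Lemma \ref{lm:ext} and \eqref{eq:y}, applied to the steps of the Harder--Narasimhan filtration, $\un_I$ is the product of the series $\un_{\{\lambda\}}$, $\lambda\in I$, in decreasing order of $\lambda$. This is the form in which $\un_{\ge\tau}$ appears in \cite[\S5]{MR}.
\end{remark}

\subsection{The wall-crossing formula}
\begin{proposition}\label{pr:first}
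We have $\fn_\tau=\fr_\infty\circ\un_{\ge\tau}$.
\end{proposition}
\begin{proof}
A pair $(E,s)$ has a unique line subbundle $L$ containing $s$. By Lemma \ref{lm:Q}, a pair satisfying (Q) is therefore the same as a rank one pair $(L,s)$, a bundle $B\in\cB_{\ge\tau}$, and an extension $0\to L\to E\to B\to0$. More precisely, the morphism sending these data to $(E,s)$ is an equivalence on $\bk$-points. By Section \ref{sec:motives} and Lemma \ref{lm:ext},
\[[\cN_\tau(\gamma)]=\sum_{(1,e)+\beta=\gamma}q^{-\chi(\beta,(1,e))}\,[S^eX]\,[\cB_{\ge\tau}(\beta)].\]
By \eqref{eq:y}, this finite sum is the coefficient of $y^{(\gamma,1)}$ in $\fr_\infty\circ\un_{\ge\tau}$.
\end{proof}

\begin{proposition}\label{pr:second}
We have $\fn_\tau|_{\mu\le\tau}=(\un_{>\tau}\circ\fr_\tau)|_{\mu\le\tau}$.
\end{proposition}
\begin{proof}
Let $\mu(\gamma)\le\tau$ and $(E,s)\in\cN_\tau(\gamma)$. Put $T=E_{>\tau}$ and $F=E/T\in\cB_{\le\tau}$. By Lemma \ref{lm:Q}, $(F,\bar s)$ satisfies (Q). If $\bar s$ were zero, we would have $T\ne0$ and $F\in\cB_{\ge\tau}$, and hence $\mu(E)>\tau$. So $\bar s\ne0$, and $(F,\bar s)$ is a $\tau$-semistable pair.

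Conversely, take a bundle $T\in\cB_{>\tau}$, a $\tau$-semistable pair $(F,\sigma)$, and an extension $0\to T\to E\to F\to0$ with a lift $s$ of $\sigma$. Then $T=E_{>\tau}$ by (H2), and $(E,s)$ is a pair satisfying (Q) by Lemma \ref{lm:Q}. Thus, in class $\gamma$, the morphism sending these data to $(E,s)\in\cN_\tau(\gamma)$ is an equivalence on $\bk$-points. By Lemma \ref{lm:lift},
\[[\cN_\tau(\gamma)]=\sum_{\alpha+\beta=\gamma}q^{-\chi(\beta,\alpha)+\chi(\alpha)}\,[\cB_{>\tau}(\alpha)]\,[\cP_\tau(\beta)].\]
By \eqref{eq:y}, this finite sum is the coefficient of $y^{(\gamma,1)}$ in $\un_{>\tau}\circ\fr_\tau$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\tau$ be a real number. Then
\[\fr_\tau=\big(\un_{>\tau}^{-1}\circ\fr_\infty\circ\un_{\ge\tau}\big)\big|_{\mu\le\tau}.\]
Moreover,
\[\fr_{\tau_-}=\big(\un_{\ge\tau}^{-1}\circ\fr_\infty\circ\un_{\ge\tau}\big)\big|_{\mu<\tau},\qquad
\fr_{\tau_+}=\big(\un_{>\tau}^{-1}\circ\fr_\infty\circ\un_{>\tau}\big)\big|_{\mu\le\tau}.\]
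\end{theorem}
\begin{proof}
By the two propositions, $\fr_\infty\circ\un_{\ge\tau}=\un_{>\tau}\circ\fr_\tau+\fe$, where all monomials of $\fe$ have slope $>\tau$. Therefore
\[\un_{>\tau}^{-1}\circ\fr_\infty\circ\un_{\ge\tau}=\fr_\tau+\sum_{j\ge0}(1-\un_{>\tau})^j\circ\fe.\]
Each monomial of the last sum is a product of monomials of slope $>\tau$, so it has slope $>\tau$. Each monomial of $\fr_\tau$ has slope $\le\tau$, by (S). This proves the first formula.

For the other two, fix $r$ and choose $\varepsilon>0$ such that $[\tau-\varepsilon,\tau+\varepsilon]$ contains no fraction with denominator $\le r$, except possibly $\tau$. In ranks $\le r$ they coincide with the first formula at $\tau-\varepsilon$ and at $\tau+\varepsilon$, respectively.
\end{proof}

\section{Zagier-type formula}\label{sec:zagier}
From here on, motives are taken in the dimensional completion of the Grothendieck ring. There the stack $\Bun_{r,d}$ of all bundles of class $(r,d)$ has the motive
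\[[\Bun_{r,d}]=q^{(r^2-1)(g-1)}\frac{[\Jac X]}{q-1}\prod_{i=2}^rZ_X(q^{-i}),\]
see \cite{BD} and \cite[\S1]{GHS}, or \cite{HN} over $\bF_q$. Put $b_r=q^{(1-g)\binom r2}[\Bun_{r,d}]$.

For a sequence $(r_1,\dots,r_k)$ of positive integers, we set $r_0=r_{k+1}=0$ and $m_i=r_i+r_{i+1}$, and we write $r_{\le i}$, $r_{<i}$, $r_{>i}$ for the partial sums. Let $z^\alpha=(-q^{\frac12})^{\chi(\alpha)}x^{(\alpha,0)}$ and expand
\[\un_{\ge\tau}=1+\sum_{\mu(\alpha)\ge\tau}a_\alpha z^\alpha,\qquad
\un_{>\tau}^{-1}=1+\sum_{\mu(\alpha)>\tau}c_\alpha z^\alpha.\]
In the appendix we show that
\begin{align}
a_{(r,d)}&=\sum_{r_1+\dots+r_k=r}b_{r_1}\cdots b_{r_k}\,q^{-(r-r_1)d}\prod_{i=1}^{k-1}\frac{q^{m_i\lceil r_{>i}\tau\rceil}}{1-q^{m_i}},\label{eq:a}\\
c_{(r,d)}&=-\sum_{r_1+\dots+r_k=r}b_{r_1}\cdots b_{r_k}\,q^{(r-r_k)d}\prod_{i=1}^{k-1}\frac{q^{-m_i\lfloor r_{\le i}\tau\rfloor}}{1-q^{m_i}}.\label{eq:c}
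\end{align}

Given $d$ and $(r_1,\dots,r_k)$, put $n'_0=0$ and $n'_p=\lfloor r_{\le p}\tau\rfloor+1$ for $0<p\le k$. For $0\le p\le k$ put $n''_p=\lceil r_{>p}\tau\rceil$ and
\begin{multline*}
F_p=(1-g)r_{\le p}+(r_{\le p}-r_{>p})d-r_pn'_p+(r_{p+1}+1)n''_p\\
-\sum_{0<i<p}m_i\lfloor r_{\le i}\tau\rfloor+\sum_{p<i<k}m_i\lceil r_{>i}\tau\rceil.
\end{multline*}
Finally, define power series in $t$ by
\begin{gather*}
K_0(t)=\frac1{1-q^{r_1+1}t},\qquad K_k(t)=\frac{-1}{1-q^{-r_k}t},\\
K_p(t)=\frac{-(1-q^{m_p})}{(1-q^{-r_p}t)(1-q^{r_{p+1}+1}t)}\qquad(0<p<k).
\end{gather*}

\begin{theorem}\label{th:explicit}
Let $r\ge2$ and $\tau\ge d/r$. Then
\[\fr_\tau(r,d)=\sum_{r_1+\dots+r_k=r-1}\frac{b_{r_1}\cdots b_{r_k}}{\prod_{i=1}^{k-1}(1-q^{m_i})}
\sum_{p=0}^kq^{F_p}\coeff_{t^d}\big(t^{n'_p+n''_p}Z_X(t)K_p(t)\big).\]
\end{theorem}
\begin{proof}
We take the coefficient of $x^{(r,d,1)}$ in Theorem \ref{th:main}. If $r'+1+r''=r$ and $d'+e+d''=d$, then
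\[z^{(r',d')}\circ x^{(1,e,1)}\circ z^{(r'',d'')}=q^{(1-g+e)r'+(r'+1)d''-r''(d'+e)}\,x^{(r,d,1)}.\]
Insert \eqref{eq:c} for the left factor and \eqref{eq:a} for the right factor. Their two index sequences concatenate to a sequence $(r_1,\dots,r_k)$ with sum $r-1$, cut at a place $0\le p\le k$ with $r'=r_{\le p}$ and $r''=r_{>p}$. Here $p=0$ and $p=k$ stand for the constant terms of $\un_{>\tau}^{-1}$ and $\un_{\ge\tau}$, so that $d'=0$, resp.\ $d''=0$.

Adding the exponents $(r'-r_p)d'$ from \eqref{eq:c} and $-(r''-r_{p+1})d''$ from \eqref{eq:a} to the exponent above, we obtain
\[(1-g)r'+(r'-r'')d-r_pd'+(r_{p+1}+1)d''.\]
For $0<p<k$ the degrees range over $d'\ge n'_p$, $e\ge0$, $d''\ge n''_p$ with sum $d$, and
\[\sum q^{-r_pd'}[S^eX]q^{(r_{p+1}+1)d''}
=\coeff_{t^d}\left(\frac{(q^{-r_p}t)^{n'_p}}{1-q^{-r_p}t}\,Z_X(t)\,\frac{(q^{r_{p+1}+1}t)^{n''_p}}{1-q^{r_{p+1}+1}t}\right).\]
For $p=0$ the first fraction is absent, and for $p=k$ the second one is. The products over $i$ in \eqref{eq:c} and \eqref{eq:a} supply the last two sums in $F_p$ and the denominators $1-q^{m_i}$ with $i\ne p$. The sign for $p>0$ comes from \eqref{eq:c}. Collecting these factors gives the formula.
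\end{proof}

\begin{remark}
For $\tau<d/r$ there are no $\tau$-semistable pairs. Suppose that $\tau>d/r$ is generic, meaning that $j\tau\notin\bZ$ for $1\le j<r$. Then semistable pairs are stable, and their moduli space has motive $q^{(g-1)\binom r2}\fr_\tau(r,d)$. Moreover $n'_p=\lceil r_{\le p}\tau\rceil$ and $n'_p+n''_p=\lceil(r-1)\tau\rceil+\delta_p$. Here $\delta_p=1$ if $0<p<k$ and the fractional parts of $r_{\le p}\tau$ and $r_{>p}\tau$ have sum less than $1$, and $\delta_p=0$ otherwise. So Theorem \ref{th:explicit} becomes \cite[Theorem 6.2]{MR}.
\end{remark}

\section{Non-abelian zeta functions}
For $\tau=d/r$, a pair of class $(r,d)$ is $\tau$-semistable exactly when its bundle is semistable. Weng's rank $r$ zeta function, with the variable normalized as in \cite{MR}, is therefore
\[Z_{X,r}(t)=\sum_{\ell\ge0}[\cP_\ell(r,r\ell)]\,t^\ell=q^{(g-1)\binom r2}\sum_{\ell\ge0}\fr_\ell(r,r\ell)\,t^\ell.\]
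Write $\widehat Z_{X,r}(t)=t^{1-g}Z_{X,r}(t)$ and $\widehat Z_X(t)=t^{1-g}Z_X(t)$.

\begin{theorem}[{\cite[Theorem 7.2]{MR}}]\label{th:zeta}
Let $r\ge2$. Then
\begin{multline*}
\widehat Z_{X,r}(t)=q^{(g-1)\binom r2}\sum_{r_1+\dots+r_k=r-1}\frac{b_{r_1}\cdots b_{r_k}}{\prod_{i=1}^{k-1}(1-q^{m_i})}\\
\times\left(\frac{\widehat Z_X(t)}{1-q^{r_1+1}t}
-\sum_{p=1}^{k-1}\frac{(1-q^{m_p})q^{r_{<p}}t\,\widehat Z_X(q^{r_{\le p}}t)}{(1-q^{r_{<p}}t)(1-q^{r_{\le p+1}+1}t)}
-\frac{q^{r_{<k}}t\,\widehat Z_X(q^{r-1}t)}{1-q^{r_{<k}}t}\right).
\end{multline*}
\end{theorem}
\begin{proof}
Take $\tau=\ell$ and $d=r\ell$ in Theorem \ref{th:explicit}. Then $d-n'_p-n''_p$ equals $\ell$ for $p=0$ and $\ell-1$ for $p>0$. The telescoping sums
\[\sum_{0<i<p}m_ir_{\le i}=r_{<p}\,r_{\le p},\qquad \sum_{p<i<k}m_ir_{>i}=r_{>p}\,r_{>p+1}\]
give $F_p=(1-g+\ell)r_{\le p}-r_p$. Multiply by $t^{1-g+\ell}$ and sum over $\ell\ge0$. The term $p=0$ yields $\widehat Z_X(t)K_0(t)$, and a term $p>0$ yields $q^{r_{<p}}t\,\widehat Z_X(q^{r_{\le p}}t)K_p(q^{r_{\le p}}t)$.
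\end{proof}

\section{Appendix. Slice and inversion formulas}
Formula \eqref{eq:a} is due to Zagier \cite{Zagier}, and \eqref{eq:c} to Mozgovoy and Reineke \cite[\S8]{MR}. We obtain both from the classical recursion for a Wiener--Hopf factorization \cite{Atkinson}.

\begin{proof}[Proof of \eqref{eq:a} and \eqref{eq:c}]
If the classes $\alpha_i=(r_i,d_i)$ have positive ranks and sum $\alpha=(r,d)$, then $z^{\alpha_1}\circ\dots\circ z^{\alpha_k}=q^Nz^\alpha$ with $N=\sum_{i<j}(r_id_j-r_jd_i)$. Comparing the coefficients of each $d_j$ shows that
\begin{equation}\label{eq:N}
N=(r-r_k)d-\sum_{i=1}^{k-1}m_id_{\le i}=-(r-r_1)d+\sum_{i=1}^{k-1}m_id_{>i}.
\end{equation}
Let $\fb=\sum[\Bun_{r,d}]y^{(r,d,0)}=\sum b_rz^{(r,d)}$, summed over $\bZ_{>0}\times\bZ$. By (H2), Lemma \ref{lm:ext} and \eqref{eq:y},
\[1+\fb=\un_{>\tau}\circ\un_{\le\tau}=\un_{\ge\tau}\circ\un_{<\tau}.\]
Let $\fc=\sum_{j\ge0}(1-\un_{>\tau})^j$ and $\fc'=\sum_{j\ge0}(1-\un_{<\tau})^j$ be the inverses of $\un_{>\tau}$ and $\un_{<\tau}$. Then
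\begin{equation}\label{eq:WH}
\fc\circ(1+\fb)=\un_{\le\tau},\qquad(1+\fb)\circ\fc'=\un_{\ge\tau}.
\end{equation}

Some of these series are not in $\bA$, so we check convergence. When $\fc\circ\un_{>\tau}\circ\un_{\le\tau}$ is fully expanded, each coefficient is a sum over sequences $(\alpha_i)$ with a fixed sum, in which all terms but the last have slope $>\tau$. For $\un_{\ge\tau}\circ\un_{<\tau}\circ\fc'$, all terms but the first have slope $<\tau$. In both cases the $d_{\le i}$ are bounded below, so by \eqref{eq:N} only finitely many sequences have $N$ above a given bound. Stacks of bundles of a given rank have bounded dimension. Hence the sums converge and may be regrouped. Over $\bF_q$ they are dominated by convergent geometric series.

Truncating \eqref{eq:WH}, in positive ranks, gives
\[\fc=1-(\fc\circ\fb)|_{\mu>\tau},\qquad \fc'=1-(\fb\circ\fc')|_{\mu<\tau},\qquad \un_{\ge\tau}=1+(\fb\circ\fc')|_{\mu\ge\tau}.\]
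By induction on the rank we obtain, for $\mu(\alpha)>\tau$, resp.\ $\mu(\alpha)\ge\tau$,
\[c_\alpha=\sum_{d_{\le i}>r_{\le i}\tau}(-1)^kb_{r_1}\cdots b_{r_k}q^N,\qquad
a_\alpha=\sum_{d_{>i}<r_{>i}\tau}(-1)^{k-1}b_{r_1}\cdots b_{r_k}q^N.\]
Both sums run over the decompositions $\alpha=\alpha_1+\dots+\alpha_k$ that satisfy the indicated inequality for all $0<i<k$. Fix the ranks $r_i$ and use the $d_{\le i}$, resp.\ the $d_{>i}$, as independent summation variables. Then \eqref{eq:c} and \eqref{eq:a} follow from \eqref{eq:N} and
\[\sum_{n>\xi}q^{-mn}=-\frac{q^{-m\lfloor\xi\rfloor}}{1-q^m},\qquad
\sum_{n<\xi}q^{mn}=-\frac{q^{m\lceil\xi\rceil}}{1-q^m}.\qedhere\]
\end{proof}

\end{document}
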